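\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Nb}{Nb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Short Proofs of the Linearity Criteria for Squarefree Powers]{Short Proofs of the Linearity Criteria for Squarefree Powers of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)^{[p]}$ be the $p$-th squarefree power of the edge ideal of a graph $G$. Navarra, Qureshi and Terai proved that this ideal is linearly related exactly when the vertices of every matching of size $p+1$ induce a connected subgraph. We give a proof of less than a page, which needs only Hochster's formula and exchanges of edges in a matching, and which also computes the nonlinear first Betti numbers. Moreover, we give a short proof of their second main result, which decides through the neighbourhood complex whether $I(G)^{[p]}$ has a linear resolution when the complement of $G$ is triangle-free.
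\end{abstract}

\maketitle

\section*{Introduction}

A recurring aim in Combinatorial Commutative Algebra is to read the linearity of a free resolution from a graph. The model is the theorem of Fr\"oberg \cite{Fr}, by which the edge ideals with a linear resolution are those of the complements of chordal graphs. This paper concerns the squarefree powers $I(G)^{[p]}$ of an edge ideal, whose generators are the products of the vertices covered by $p$ disjoint edges of $G$. They are nonzero for $p$ up to the matching number $\nu(G)$.

Bigdeli, Herzog and Zaare-Nahandi \cite{BHZ} showed that $I(G)^{[\nu(G)]}$ has linear quotients, and they proposed a description of the values of $p$ for which $I(G)^{[p]}$ is linearly related. That description was disproved in \cite{EHHM}, and the correct one was found by Navarra, Qureshi and Terai.

\begin{Theorem}[{\cite[Theorem~3.1]{NQT}}; Theorem~\ref{Thm: linrel} below]\label{Thm intro: linrel}
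For a graph $G$ and $2\leq p\leq\nu(G)$, the ideal $I(G)^{[p]}$ fails to be linearly related if and only if some induced subgraph of $G$ with $2p+2$ vertices is disconnected and has matching number $p+1$.
\end{Theorem}

The proof in \cite{NQT}, which is the only one we know of, has four ingredients. The lcm-lattice formula of \cite{GPW} is used to exclude first syzygies of degree greater than $2p+2$. In degree $2p+2$, the criterion \cite[Corollary~2.2]{BHZ} turns the problem into the connectivity of a graph on the generators. For induced subgraphs with a perfect matching, this connectivity is proved by means of alternating paths and a contraction. For those without one, the linear quotients theorem \cite[Theorem~5.1]{BHZ} is invoked.

Our proof needs none of these four ingredients. Instead of joining generators to each other, we join two vertices when some $p$-matching misses both. By Hochster's formula, a nonlinear first syzygy occurs exactly when, for some induced subgraph on at least $2p+2$ vertices, the result is disconnected. One extremal choice then shows that this subgraph has a perfect matching of size $p+1$. The same few lines thus dispose of all higher degrees and of all subgraphs without a perfect matching. What remains is a direct comparison of connected components, which also gives the value of $\beta_{1,2p+2}(I(G)^{[p]})$. This last step overlaps with work of Ghosh and Selvaraja \cite{GS}; Remark~\ref{Rem: sources} explains the overlap and the origin of each idea.

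The second main result of \cite{NQT} concerns the whole resolution. It involves the neighbourhood complex $\Nb(\Delta)$ of Lov\'asz \cite{Lo}, and the Stanley--Reisner ideal $I_\Delta=I(\overline{\Delta})$ of a triangle-free graph $\Delta$.

\begin{Theorem}[{\cite[Theorem~4.5]{NQT}}; Theorem~\ref{Thm: criterion} below]\label{Thm intro: criterion}
For a $1$-dimensional flag simplicial complex $\Delta$ and $2\leq p\leq\nu(\overline{\Delta})$, the resolution of $I_\Delta^{[p]}$ over a field $K$ is linear exactly when its first syzygies are linear and $\tH_{2p-1}(\Nb(\Delta);K)=0$.
\end{Theorem}

The original proof shifts dimensions in a double complex, and it needs a separate computation for the subgraphs $K_{p,p}$ when $p$ is odd. We replace the first by an excision in the box complex, and the second by the transfer map of a double cover.

Section~\ref{Sec: prelim} fixes the notation and states Hochster's formula, the only external result we use apart from elementary simplicial homology. Theorem~\ref{Thm intro: linrel} is proved in Section~\ref{Sec: linrel}, and Theorem~\ref{Thm intro: criterion} in Section~\ref{Sec: linear}.

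\section{Preliminaries}\label{Sec: prelim}

\subsection{Graphs and matchings}
All graphs are finite and simple, and $uv$ stands for the edge $\{u,v\}$. For a graph $G$ on $[n]=\{1,\dots,n\}$, we denote by $G_W$ the subgraph induced on $W\subseteq[n]$, by $\overline{G}$ the complement, and by $c(G)$ the number of connected components. A \textit{$p$-matching} is a set of $p$ pairwise disjoint edges, and $\nu(G)$ is the largest $p$ for which $G$ has one. A matching \textit{misses} the vertices that lie in none of its edges, and it is \textit{perfect} if it misses no vertex. We write $M-e$ and $M+e$ for the removal and the addition of an edge.

\subsection{Squarefree powers and Betti numbers}
Let $K$ be any field, let $S=K[x_1,\dots,x_n]$, and put $x_W=\prod_{i\in W}x_i$. The ideal $I(G)^{[p]}\subset S$ is generated by the monomials $x_W$ such that $W$ is the union of the edges of a $p$-matching of $G$. Hence
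\[
x_W\in I(G)^{[p]}\quad\Longleftrightarrow\quad G_W\text{ has a $p$-matching}.
\]
The graded Betti numbers of an ideal $I$ generated in degree $t$ satisfy $\beta_{i,j}(I)=0$ for $j<i+t$. Such an ideal is \textit{linearly related} if $\beta_{1,j}(I)=0$ for all $j>t+1$, and it has a \textit{linear resolution} if $\beta_{i,j}(I)=0$ for all $i$ and all $j>i+t$.

Chains and homology always have coefficients in $K$. The dimension of $\tH_0$ of a simplicial complex is its number of components minus one, or zero if the complex has no vertices.

\begin{Theorem}[{Hochster's formula; \cite[Theorem~1.34, Corollaries~1.40 and~5.12]{MS}}]\label{Thm: Hochster}
Let $I\subset S$ be a nonzero proper squarefree monomial ideal. For $W\subseteq[n]$, consider the simplicial complexes
\[
\cK^W=\{F\subseteq W:x_{W\setminus F}\in I\}\qquad\text{and}\qquad\Gamma_W=\{F\subseteq W:x_F\notin I\}.
\]
Then, for all $i,j\geq0$,
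\[
\beta_{i,j}(I)=\sum_{|W|=j}\dim_K\tH_{i-1}(\cK^W)=\sum_{|W|=j}\dim_K\tH_{j-i-2}(\Gamma_W).
\]
\end{Theorem}

\section{First syzygies of squarefree powers}\label{Sec: linrel}

In this section we prove Theorem~\ref{Thm intro: linrel} in the following quantitative form, which also allows $p=1$.

\begin{Theorem}\label{Thm: linrel}
Let $G$ be a graph on $[n]$ and let $1\leq p\leq\nu(G)$. Then $\beta_{1,j}(I(G)^{[p]})=0$ for $j>2p+2$, and
\[
\beta_{1,2p+2}(I(G)^{[p]})=\sum_{\substack{|W|=2p+2\\ \nu(G_W)=p+1}}\bigl(c(G_W)-1\bigr).
\]
In particular, $I(G)^{[p]}$ is linearly related if and only if every induced subgraph of $G$ with $2p+2$ vertices and matching number $p+1$ is connected.
\end{Theorem}

We illustrate the formula before proving it.

\begin{Example}
Let $G$ consist of three triangles with one common vertex, and let $p=2$. Deleting the common vertex leaves three disjoint edges, while deleting any other vertex leaves a connected graph. Hence $\beta_{1,6}(I(G)^{[2]})=3-1=2$, as found by computer in \cite[Example~3.2]{NQT}.
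\end{Example}

For a graph $H$, define the simplicial complex
\[
\cU_p(H)=\{F\subseteq V(H):\text{some $p$-matching of $H$ misses every vertex of }F\}.
\]
A vertex of $H$ that is covered by all $p$-matchings is not a vertex of $\cU_p(H)$.

\begin{Proposition}\label{Prop: key}
Let $p\geq1$ and let $H$ be a graph with at least $2p+2$ vertices.
\begin{enumerate}
\item If $\cU_p(H)$ has two or more components, then $H$ has a perfect matching of size $p+1$.
\item If $H$ has a perfect matching of size $p+1$, then $\cU_p(H)$ and $H$ have the same number of components.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Colour one component of $\cU_p(H)$ red and the others blue. A $p$-matching misses at least two vertices, and they all have the same colour; give that colour to the matching. Both colours occur, so we may choose a red $p$-matching $M$ and a blue $p$-matching $N$ with $|M\cap N|$ as large as possible.

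Let $a$ be a vertex missed by $M$. Since $a$ is red, $N$ contains an edge $ab$. Suppose that $M$ contains an edge $bc$. Then $c\neq a$, so $bc\notin N$, and the $p$-matching $M-bc+ab$ has more edges in common with $N$ than $M$ has. It is still red, because $M$ misses a vertex other than $a$ and this vertex remains missed. This contradicts our choice. Hence $M$ misses $b$, and $L=M+ab$ is a $(p+1)$-matching.

Suppose that $L$ misses a vertex $w$. For any vertex $v\neq w$, remove from $L$ the edge containing $v$, or an arbitrary edge if there is none. The resulting $p$-matching misses both $v$ and $w$. Thus $w$ is joined to every other vertex of $\cU_p(H)$, which is then connected, a contradiction. So $L$ is perfect.

(2) Let $L$ be a perfect matching, and let $v'$ denote the partner of $v$ in $L$. The $p$-matching $L-vv'$ shows that $vv'\in\cU_p(H)$; in particular, $\cU_p(H)$ and $H$ have the same vertices. If $uv$ is an edge of $H$ outside $L$, then the $p$-matching $L-uu'-vv'+uv$ misses $u'$ and $v'$, so $u,u',v',v$ is a path in $\cU_p(H)$. Therefore the ends of every edge of $H$ lie in one component of $\cU_p(H)$.

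Conversely, each component of $H$ has an even number of vertices, so any matching misses an even number of them. A $p$-matching misses exactly two vertices of $H$, which must therefore lie in the same component. Hence the ends of every edge of $\cU_p(H)$ lie in one component of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: linrel}]
For $I=I(G)^{[p]}$ we have $\cK^W=\cU_p(G_W)$, so Theorem~\ref{Thm: Hochster} gives
\[
\beta_{1,j}(I(G)^{[p]})=\sum_{|W|=j}\dim_K\tH_0(\cU_p(G_W)).
\]
Let $j\geq2p+2$. By Proposition~\ref{Prop: key}(1), a summand vanishes unless $j=2p+2$ and $\nu(G_W)=p+1$. In that case it equals $c(G_W)-1$, by Proposition~\ref{Prop: key}(2).
\end{proof}

\begin{Remark}\label{Rem: sources}
Maximizing $|M\cap N|$ and exchanging one edge is a classical device. It appears in the proof of the Tutte--Berge formula in \cite[Theorem~24.1]{Sch}, and it is close to the exchange property of the matching matroid \cite{EF}. Exchanges that enlarge $M\cap N$ are also used in \cite[Proposition~3.7]{NQT} and, for simplicial forests, in \cite{ANQV}. The new point in Proposition~\ref{Prop: key}(1) is to apply the device to the colouring of the missed vertices, where it forces a perfect matching.

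In part (2), the matching $L-uu'-vv'+uv$ and the parity argument are taken from the proofs of \cite[Proposition~3.6 and Theorem~3.1]{NQT}. They now suffice on their own, because $L$ already reaches every vertex of $\cU_p(H)$. Ghosh and Selvaraja \cite[Theorem~8.3]{GS} proved that $\beta_{m-q,2m}(I(H)^{[q]})=\binom{c(H)-1}{m-q}$ for a graph $H$ with a perfect matching of size $m$ and $1\leq q<m$. The case $m=p+1$, $q=p$ is equivalent to part (2). So the formula for $\beta_{1,2p+2}$, which answers the part of \cite[Question~6.4]{NQT} about first syzygies, can also be deduced from their theorem together with \cite[Theorem~5.1]{BHZ}.
\end{Remark}

\section{Linear resolutions and the box complex}\label{Sec: linear}

In this section $\Delta$ is a $1$-dimensional flag simplicial complex on $[n]$, that is, a triangle-free graph with at least one edge. We put $G=\overline{\Delta}$, so that $I_\Delta=I(G)$, and we fix $2\leq p\leq\nu(G)$. The faces of the \textit{neighbourhood complex} $\Nb(\Delta)$ are the sets of vertices with a common neighbour in $\Delta$.

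\begin{Theorem}\label{Thm: criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $I_\Delta^{[p]}$ has a linear resolution;
\item $I_\Delta^{[p]}$ is linearly related and $\tH_{2p-1}(\Nb(\Delta))=0$.
\end{enumerate}
\end{Theorem}

\subsection{The top faces}
A \textit{complete pair} is a pair $(A,B)$ of nonempty sets of vertices such that $uv\in\Delta$ for all $u\in A$ and $v\in B$. As $\Delta$ is triangle-free, $G_{A\cup B}$ is then the disjoint union of the complete graphs on $A$ and on $B$. Let $\Delta^{[p]}$ be the complex of those $W\subseteq[n]$ for which $G_W$ has no $p$-matching. The next lemma collects facts from \cite[Proposition~2.2, Theorem~2.5(1) and Lemma~4.1]{NQT}, for which we give a direct proof.

\begin{Lemma}\label{Lem: top faces}
The faces of $\Delta^{[p]}$ with at least $2p$ elements are the sets $A\cup B$, where $(A,B)$ is a complete pair, $|A|$ and $|B|$ are odd, and $|A|+|B|=2p$. Consequently, $I_\Delta^{[p]}$ has a linear resolution if and only if $\Delta^{[p]}$ has no nonzero $(2p-1)$-cycle.
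\end{Lemma}

\begin{proof}
The listed sets are faces, since a disjoint union of two odd complete graphs has no perfect matching. Conversely, let $W$ be a face with $|W|\geq2p$, and let $M$ be a maximum matching of $G_W$. The vertices of $W$ missed by $M$ are pairwise adjacent in $\Delta$, so there are at most two of them. Since $|M|<p$, there are exactly two, say $u$ and $v$, and $|W|=2p$.

Put $A=\{x\in W:xv\in\Delta\}$ and $B=\{x\in W:xu\in\Delta\}$, so that $u\in A$ and $v\in B$. As $\Delta$ is triangle-free, $A$ and $B$ are disjoint cliques of $G$. Let $xy\in M$. By the maximality of $M$, the pairs $xu$ and $yv$ are not both edges of $G$, so $x\in B$ or $y\in A$. Likewise, $y\in B$ or $x\in A$. Hence $x$ and $y$ are both in $A$ or both in $B$. It follows that $W=A\sqcup B$, with $|A|$ and $|B|$ odd. An edge of $G$ between $A$ and $B$ would extend to a perfect matching of $G_W$, so $(A,B)$ is a complete pair.

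By Theorem~\ref{Thm: Hochster}, the resolution is linear if and only if $\tH_k$ vanishes on all induced subcomplexes of $\Delta^{[p]}$ for all $k\geq2p-1$. Since $\dim\Delta^{[p]}\leq2p-1$, this means that there is no nonzero $(2p-1)$-cycle.
\end{proof}

\subsection{Truncations of the box complex}
Take two copies $v^+$ and $v^-$ of every vertex $v$. The \textit{box complex} $\cB$ of $\Delta$ \cite{MZ} consists of the sets $A^+\cup B^-$, where $(A,B)$ is a complete pair, and of all their subsets. A face $A^+\cup B^-$ has \textit{type} $(|A|,|B|)$. Let $\cB_{a,b}$ be the subcomplex of the faces with $|A|\leq a$ and $|B|\leq b$. Then $\cB_{n,n}=\cB$, and $\cB_{0,n}$ is a copy of $\Nb(\Delta)$.

\begin{Lemma}\label{Lem: truncation}
Let $a,b\geq1$, and assume that no complete pair $(A,B)$ has $|A|>a$ and $|B|>b$. Then $\tH_k(\cB_{a,b})\cong\tH_k(\Nb(\Delta))$ for every $k$.
\end{Lemma}

\begin{proof}
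For $A\neq\emptyset$, let $N(A)$ be the set of common neighbours of $A$ in $\Delta$. Then $A^+\cup B^-$ is a face if and only if $N(A)\neq\emptyset$ and $B\subseteq N(A)$. So for $s\geq1$ the chain complex of the pair $(\cB_{s,n},\cB_{s-1,n})$ is a direct sum over the sets $A$ with $|A|=s$ and $N(A)\neq\emptyset$. Up to a shift and a sign, the summand of $A$ is the augmented chain complex of the simplex on $N(A)$, which is exact. Hence all the inclusions $\cB_{0,n}\subseteq\cB_{1,n}\subseteq\dots\subseteq\cB$ induce isomorphisms in homology. By symmetry, so does $\cB_{n,b}\subseteq\cB$.

The assumption says that $\cB=\cB_{a,n}\cup\cB_{n,b}$, and these two subcomplexes meet in $\cB_{a,b}$. By excision, $H_*(\cB_{a,n},\cB_{a,b})\cong H_*(\cB,\cB_{n,b})=0$. Therefore $\tH_k(\cB_{a,b})\cong\tH_k(\cB_{a,n})\cong\tH_k(\cB_{0,n})$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: criterion}}
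Under either condition $I_\Delta^{[p]}$ is linearly related, so we assume this throughout. Let $a,b\geq1$ be odd with $a+b=2p$. A complete pair of sizes $a+1$ and $b+1$ would induce in $G$ a disconnected graph with a perfect matching of size $p+1$, which Theorem~\ref{Thm: linrel} forbids. Thus Lemma~\ref{Lem: truncation} applies. Let $Z_a$ be the space of cycles of $\cB$ all of whose faces have type $(a,b)$. Since $\dim\cB_{a,b}\leq2p-1$, we obtain
\begin{equation}\tag{$*$}\label{Eq: Z}
Z_a=\tH_{2p-1}(\cB_{a,b})\cong\tH_{2p-1}(\Nb(\Delta))\qquad\text{for }a=1,3,\dots,2p-1.
\end{equation}

The map $\pi\colon v^\pm\mapsto v$ is injective on each face of $\cB$. If $A^+\cup B^-$ is a nonempty face, then $\Delta_{A\cup B}$ is edgeless when $A$ or $B$ is empty, and it is a connected bipartite graph with parts $A$ and $B$ otherwise. So $A\cup B$ determines $\{A,B\}$, and every nonempty face of the complex $\pi(\cB)$ has exactly two lifts, $A^+\cup B^-$ and $B^+\cup A^-$. By Lemma~\ref{Lem: top faces}, the $(2p-1)$-faces of $\Delta^{[p]}$ are the images of the faces of type $(a,2p-a)$ with $a$ odd.

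$(1)\Rightarrow(2)$. Let $z\in Z_1$. Then $\pi(z)$ is a $(2p-1)$-cycle of $\Delta^{[p]}$, so $\pi(z)=0$ by Lemma~\ref{Lem: top faces}. Since $2p-1\neq1$, distinct faces of type $(1,2p-1)$ have distinct images, and hence $z=0$. Now apply \eqref{Eq: Z}.

$(2)\Rightarrow(1)$. Let $z$ be a $(2p-1)$-cycle of $\Delta^{[p]}$. Replace each oriented face in $z$ by the sum of its two lifts, with the induced orientations. This transfer map is injective. It commutes with the boundary in positive dimension, because deleting $v^\pm$ from the two lifts of $F$ gives the two lifts of $F\setminus\{v\}$. We obtain a cycle $\sum_{a\text{ odd}}z_a$ of $\cB$, where $z_a$ collects the faces of type $(a,2p-a)$. Each face in the boundary of $z_a$ has $a-1$ or $a$ vertices of the form $v^+$, so the boundaries for distinct odd $a$ have no face in common. Thus each $z_a$ is a cycle, and $z_a=0$ by \eqref{Eq: Z}. Hence $z=0$, and the resolution is linear by Lemma~\ref{Lem: top faces}.\qed

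\begin{Remark}
It is known that $\cB$ is homotopy equivalent to $\Nb(\Delta)$; see \cite{CLSW}. Lemma~\ref{Lem: truncation} is related to the $K_{\ell,m}$-theorem of that paper and to \cite[Lemma~2.3]{Ka}, where a forbidden complete bipartite subgraph is likewise used to lower the dimension. The chain complex of $\cB$ is the total complex of the double complex in \cite{NQT}, and the exactness used in Lemma~\ref{Lem: truncation} corresponds to \cite[Lemma~4.9]{NQT}. Splitting a top cycle according to types is also an idea of that paper. The excision step takes the place of \cite[Lemma~4.10]{NQT}, and the double cover $\pi$ takes the place of \cite[Lemma~4.12, Propositions~4.13 and~4.14]{NQT}.
\end{Remark}

\end{document}
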